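\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{flushleft}
{\Large\bf Invariant maximal dual pairs for compact perturbations of definitizable operators on Krein spaces}
\\[6mm]
{\small\textbf{Abstract}: Every compact self-adjoint perturbation of a definitizable self-adjoint operator or linear relation on a Krein space is shown to have an invariant maximal non-negative subspace. More generally, let $U$ be a unitary operator such that the sequence $q(U)U^n$ is bounded modulo compact operators for some polynomial $q\neq0$. Then every invariant dual pair of $U$ extends to an invariant maximal dual pair, and the same holds for finitely many commuting operators of this kind. The result contains both Krein's theorem for unitary operators with a compact corner and Langer's theorem for definitizable operators. We apply it to normal operators, dissipative operators and quadratic operator equations.}
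\end{flushleft}

\section{Introduction}

Lev Pontryagin proved in \cite{Pon44} that a self-adjoint operator on a space with finitely many positive squares has an invariant maximal non-negative subspace. Deciding which operators on a Krein space $\mc K=\mc K_+[\dot+]\mc K_-$ share this property has been a central problem of the theory ever since. Ralph Phillips posed a stronger form of it in \cite{Phi61}. Given a commutative group of unitary operators and an invariant pair of mutually orthogonal subspaces, one non-negative and one non-positive, can the pair be enlarged to an invariant pair of maximal such subspaces? He showed that it can if the group is bounded.

Apart from boundedness, two kinds of hypotheses are known to yield such subspaces. The first is compactness of the corner $P_+UP_-$, where $P_\pm$ are the projections onto $\mc K_\pm$. It goes back to Heinz Langer \cite{Lan62} and to Mark Krein \cite{Kre64}, whose proof applies a fixed point theorem to a weakly continuous fractional linear map. For dissipative and unbounded operators see \cite{AI89} and \cite{Shk04}, and for commuting families see \cite{Nai63} and \cite{Hel70}. The second hypothesis is definitizability, that is, $[q(A)x,x]\geq0$ for a suitable $q\neq0$. Here the existence theorem is again due to Langer \cite{Lan71} and rests on the spectral function; see also \cite{Lan75} and \cite{Dri93}.

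Neither hypothesis implies the other. The first survives compact perturbations, but it fails for every fundamental decomposition as soon as, say, $A^2$ is compact and $A$ is not. The second allows Jordan chains of infinite multiplicity and singular critical points, but compact perturbations destroy it; see \cite{JL79}. After such a perturbation one only has a local spectral theory away from the critical points; see \cite{LMM97}. Non-real eigenvalues may accumulate at these points, and the resolvent need not grow with finite order there.

We shall show that both hypotheses can be replaced by a single weaker one. Write $\|.\|_e$ for the essential norm, and call a unitary operator $U$ \emph{essentially stabilizable} if
\begin{equation}\label{hyp}
 \sup_{n\geq0}\|q(U)U^n\|_e<\infty\quad\text{for some polynomial } q\neq0 .
\end{equation}
This condition depends only on the image of $U$ in the Calkin algebra and involves no positivity. It holds for power bounded operators, for operators with a compact corner, for polynomially compact operators and for Cayley transforms of definitizable relations. Our main result, Theorem \ref{main}, answers Phillips' question affirmatively for every commutative group generated by finitely many essentially stabilizable operators. One may add any group that is bounded in the essential norm, and certain other infinite families.

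In particular, Pontryagin's theorem, including its assertion on the spectrum, holds for all compact perturbations of definitizable self-adjoint relations. No Schatten class condition and no assumption on the critical points is needed. We know of no earlier proof even for an arbitrary compact perturbation of a bounded non-negative operator. We make no claim about unitary operators in general; recall that Hilbert space operators without any non-trivial invariant subspace are now known to exist, see \cite{QQ26} and the references there.

Our starting point is the factorization $q(A)=TT^+$ on which Michael Kaltenb\"ack and Raphael Pruckner base their functional calculus in \cite{KP15}, following \cite{Dri93} and \cite{DR96}. The perturbed operator need not admit such a factorization through a Hilbert space. We therefore pass to an ultrapower $\mc K\times\mc K'$ of $\mc K$, in which an invariant maximal non-negative subspace is easy to find. Compact operators vanish on $\mc K'$, so a substitute for the factorization is available on that summand. The main step uses it to cancel $\mc K'$. This produces an invariant dual pair in $\mc K$ which is maximal up to a polynomial factor. A reduction to a residual Krein space then removes that factor. The representation on $\mc K'$ is Calkin's \cite{Cal41}, and its use for invariant subspaces is in the spirit of Bernstein and Robinson \cite{BR66}. Our two averaging arguments adapt those of Sz.-Nagy \cite{SzN47} and Rota \cite{Rot60}.

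Section \ref{secdual} collects standard facts. In Section \ref{secres} we attach the residual space to a dual pair. Section \ref{seccanc} contains the factorization and the cancellation argument, and Section \ref{secultra} treats the ultrapower. Essentially stabilizable operators are discussed in Section \ref{secstab}. The last section contains the main theorem and its consequences.

\section{Dual Pairs}\label{secdual}

All Krein spaces are complex, and they need not be separable. On a Krein space $(\mc K,[.,.])$ we fix a fundamental decomposition $\mc K_+[\dot+]\mc K_-$ with projections $P_\pm$, and put $J=P_+-P_-$ and $(x,y)=[Jx,y]$. Norms refer to $(.,.)$, and $\|B\|_e$ is the distance from $B$ to the compact operators. The symbols $B^+$ and $\mc L^\perp$ always refer to $[.,.]$. Products of Krein spaces carry the sum of the inner products unless we say otherwise.

A \emph{dual pair} $(\mc L_+,\mc L_-)$ consists of a closed non-negative subspace $\mc L_+$ and a closed non-positive subspace $\mc L_-$ with $\mc L_+\perp\mc L_-$. It is \emph{maximal} if $\mc L_+$ is maximal non-negative and $\mc L_-$ is maximal non-positive. We use the following facts and their counterparts for the opposite sign; see \cite{AI89} or \cite{Bog74}.

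\begin{enumerate}[(K1)]
\item A non-negative subspace $\mc L$ is maximal if and only if $P_+\mc L=\mc K_+$. In this case $\mc L=\{e+Ze:e\in\mc K_+\}$ for a contraction $Z:\mc K_+\to\mc K_-$, its angular operator, and $\mc L^\perp=\{Z^*e+e:e\in\mc K_-\}$ is maximal non-positive.
\item Every dual pair is contained in a maximal dual pair $(\mc M,\mc M^\perp)$. This is a theorem of Phillips \cite{Phi61}.
\item The Cauchy--Schwarz inequality holds on semidefinite subspaces. Hence a semidefinite subspace which contains a neutral subspace $\mc N$ is contained in $\mc N^\perp$.
\item If $\mc N$ is closed and neutral, then $\mc N^\perp/\mc N$ is a Krein space. We identify it with the $(.,.)$-orthogonal complement of $\mc N$ in $\mc N^\perp$, which is $J$-invariant.
\item For a bounded operator $B$ and closed subspaces $\mc L,\mc M$, the inclusions $B\mc L\subseteq\mc M$ and $B^+\mc M^\perp\subseteq\mc L^\perp$ are equivalent.
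\end{enumerate}

Throughout, $G$ is a commutative group. A \emph{representation} of $G$ is a homomorphism $\pi$ into the group of unitary operators of a Krein space. It extends to the group algebra $\bb C[G]$ of finite sums $f=\sum c_gg$. We put $f^*=\sum\bar c_gg^{-1}$ and $\|f\|_1=\sum|c_g|$, so that $\pi(f^*)=\pi(f)^+$. When the representation is clear we write $fx$ for $\pi(f)x$.

A subspace is \emph{invariant} if every $g\in G$ maps it into itself. Its orthogonal complement is then invariant too. For a single unitary operator $U$, invariance refers to the group generated by $U$.

\begin{definition}
An invariant dual pair is \emph{saturated} if it is contained in no other invariant dual pair.
\end{definition}

By Zorn's lemma, every invariant dual pair is contained in a saturated one. Phillips' question is therefore whether saturated pairs are maximal.

\section{The Residual Space of a Dual Pair}\label{secres}

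Let $\pi$ be a representation of $G$ on $\mc K$, and let $(\mc L_+,\mc L_-)$ be an invariant dual pair. Denote by $\mc H_\pm$ the Hilbert space obtained from $(\mc L_\pm,\pm[.,.])$ by factoring out the neutral vectors and completing. Let $\iota_\pm:\mc L_\pm\to\mc H_\pm$ be the canonical maps. We equip $\hat{\mc K}=\mc K\times\mc H_+\times\mc H_-$ with
\[
 [(z;h;k),(z';h';k')]=[z,z']-(h,h')+(k,k') .
\]
This is a Krein space with positive part $\mc K_+\times\{0\}\times\mc H_-$ and negative part $\mc K_-\times\mc H_+\times\{0\}$. The group $G$ acts on $\mc H_\pm$ by Hilbert space unitaries, and so it acts on $\hat{\mc K}$. The closure $\mc N$ of
\[
 \{(x+y;\iota_+x;\iota_-y):x\in\mc L_+,\ y\in\mc L_-\}
\]
is neutral and invariant.

\begin{definition}
The Krein space $\mc R=\mc N^\perp/\mc N$, with the induced representation $\pi_{\mc R}$, is called the \emph{residual space} of $(\mc L_+,\mc L_-)$.
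\end{definition}

\begin{remark}
If $\mc N_0$ is closed, neutral and invariant, then the residual space of $(\mc N_0,\mc N_0)$ is $\mc N_0^\perp/\mc N_0$. In general, (K4) shows that $\pi_{\mc R}(f)$ is a compression of the action of $f$ on $\hat{\mc K}$. Hence
\begin{equation}\label{inherit}
 \|\pi_{\mc R}(f)\|_e\leq\max\big(\|\pi(f)\|_e,\|f\|_1\big),\qquad f\in\bb C[G].
\end{equation}
\end{remark}

\begin{lemma}\label{rigid}
Assume that $(\mc L_+,\mc L_-)$ is saturated.
\begin{enumerate}[(i)]
\item If $\mc R=\{0\}$, then $(\mc L_+,\mc L_-)$ is maximal.
\item Let $(\mc S_+,\mc S_-)$ be an invariant dual pair in $\mc R$, and let $f=f^*\in\bb C[G]$ satisfy $f\mc S_-^\perp\subseteq\mc S_+$. Then $\pi_{\mc R}(f)^2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\mc S_+,\mc S_-)$ be any invariant dual pair in $\mc R$. The inverse images $\mc N_\pm\subseteq\mc N^\perp$ of $\mc S_\pm$ contain $\mc N$ and form an invariant dual pair in $\hat{\mc K}$. Put
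\[
 \mc D_+=\{z:(z;h;0)\in\mc N_+\text{ for some }h\},\quad
 \mc D_-=\{z:(z;0;k)\in\mc N_-\text{ for some }k\}.
\]
For $(z;h;0)\in\mc N_+$ and $(z';0;k)\in\mc N_-$ we have
\[
 [z,z]\geq\|h\|^2,\qquad [z',z']\leq-\|k\|^2,\qquad [z,z']=0 .
\]
So the closures of $\mc D_\pm$ form an invariant dual pair. It contains $(\mc L_+,\mc L_-)$, and therefore $\mc D_\pm=\mc L_\pm$.

If $(z;h;0)\in\mc N_+$, it follows that $(z;\iota_+z;0)\in\mc N$ and $(0;h-\iota_+z;0)\in\mc N^\perp$. Since $\iota_+$ has dense range, $h=\iota_+z$. The same reasoning applies to $\mc N_-$, and we obtain
\begin{equation}\label{slice}
 \mc N_+\cap(\mc K\times\mc H_+\times\{0\})\subseteq\mc N,\qquad
 \mc N_-\cap(\mc K\times\{0\}\times\mc H_-)\subseteq\mc N .
\end{equation}

(i) Here $\mc N_\pm=\mc N=\mc N^\perp$, and this space is maximal non-negative by (K3). By (K1), for every $e\in\mc K_+$ it contains a vector $(z;h;0)$ with $P_+z=e$. Hence $P_+\mc L_+=P_+\mc D_+=\mc K_+$. In the same way $P_-\mc L_-=\mc K_-$.

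(ii) By (K2) there is a maximal dual pair $(\mc M,\mc M^\perp)$ in $\hat{\mc K}$ containing $(\mc N_+,\mc N_-)$. It need not be invariant. We have $\mc M\subseteq\mc N_-^\perp\subseteq\mc N^\perp$, and the image of $\mc M$ in $\mc R$ lies in $\mc S_-^\perp$. Thus $f\mc M\subseteq\mc N_+$. By \eqref{slice}, $f$ maps
\[
 \mc M_0=\mc M\cap(\mc K\times\mc H_+\times\{0\})
\]
into $\mc N$. The projection onto the positive part of $\hat{\mc K}$ is a homeomorphism from $\mc M$ onto $\mc K_+\times\{0\}\times\mc H_-$. The image of $\mc M_0+\mc N$ contains $\mc K_+\times\{0\}\times\iota_-\mc L_-$. Hence $\mc M_0+\mc N$ is dense in $\mc M$, and $f\mc M\subseteq\mc N$.

By (K5) we also have $f\mc S_+^\perp\subseteq\mc S_-$. Exchanging the signs in the preceding argument gives $f\mc M^\perp\subseteq\mc N$, that is, $f\mc N^\perp\subseteq\mc M$. Together these inclusions yield $f^2\mc N^\perp\subseteq\mc N$.
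\end{proof}

\section{Factorization and Cancellation}\label{seccanc}

The next lemma takes the place of \cite[Lemma 6.4]{KP15}. Positivity is replaced by a bound on an orbit. Accordingly, the auxiliary space $\mc V$ is no longer a Hilbert space, but a Krein space with an invariant fundamental decomposition.

\begin{lemma}\label{factor}
Let $\pi'$ be a representation of $G$ on $\mc K'$, and let $f\in\bb C[G]$ satisfy $\sup_{g\in G}\|\pi'(gf)\|<\infty$. Then there exist a Krein space $\mc V=\mc V_+[\dot+]\mc V_-$ and a bounded operator $T:\mc V\to\mc K'$ such that
\[
 TT^+=\pi'(f^*f)
\]
and such that $T\mc V_+$ is non-negative, $T\mc V_-$ is non-positive, and these two subspaces are invariant and mutually orthogonal.
\end{lemma}

\begin{proof}
Being commutative, $G$ has an invariant mean $m$. The formula
\[
 \langle x,y\rangle=m\big(g\mapsto(gfx,gfy)\big)
\]
defines a bounded, positive semidefinite and invariant form on $\mc K'$. Let $\mc H$ be the associated Hilbert space, $\iota:\mc K'\to\mc H$ the canonical map, and $\tau$ the induced unitary representation on $\mc H$. Applying $m$ to
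\[
 |[fx,fy]|=|[gfx,gfy]|\leq\|gfx\|\,\|gfy\|
\]
gives $|[fx,fy]|^2\leq\langle x,x\rangle\langle y,y\rangle$. So there is a self-adjoint contraction $\Gamma$ on $\mc H$ with $\langle\Gamma\iota x,\iota y\rangle=[fx,fy]$. It commutes with $\tau(G)$, because both forms are invariant.

Let $\mc V_+$ and $\mc V_-$ be the spectral subspaces of $\Gamma$ for $(0,1]$ and $[-1,0)$. Equip their sum $\mc V$ with $[v,w]=\langle\sgn(\Gamma)v,w\rangle$. Then $\tau$ restricts to a representation on the Krein space $\mc V$ which leaves $\mc V_\pm$ invariant. The bounded operator $S=|\Gamma|^{1/2}\iota:\mc K'\to\mc V$ has dense range and satisfies
\[
 S\pi'(g)=\tau(g)S,\qquad [Sx,Sy]=[fx,fy].
\]
Put $T=S^+$. Then $TT^+=\pi'(f^*f)$ and $\pi'(g)T=T\tau(g)$, so $T\mc V_\pm$ are invariant. Moreover,
\[
 T^+TS=S\pi'(f^*f)=\tau(f^*f)S ,
\]
and hence $T^+T=\tau(f^*f)$. This means $[Tv,Tw]=[\tau(f)v,\tau(f)w]$. As $\tau(f)\mc V_\pm\subseteq\mc V_\pm$, the remaining assertions follow.
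\end{proof}

An invariant maximal non-negative subspace of a product $\mc K\times\mc K'$ says in general nothing about $\mc K$. Indeed, if $\mc K'$ is $\mc K$ with the opposite inner product, then the diagonal is such a subspace. Under the assumption of Lemma \ref{factor}, however, $\mc K'$ can be cancelled up to the factor $f^*f$.

\begin{proposition}\label{cancel}
Let $\pi$ and $\pi'$ be representations of $G$ on $\mc K$ and $\mc K'$, and assume that $\mc K\times\mc K'$ has an invariant maximal non-negative subspace $\mc L$. If $f\in\bb C[G]$ satisfies $\sup_{g\in G}\|\pi'(gf)\|<\infty$, then $\mc K$ has an invariant dual pair $(\mc S_+,\mc S_-)$ with
\[
 \pi(f^*f)\,\mc S_-^\perp\subseteq\mc S_+ .
\]
\end{proposition}

\begin{proof}
Take $\mc V$ and $T$ from Lemma \ref{factor}. Let $\mc S_+$ and $\mc S_-$ be the closures of
\[
 \{x:(x;Tv)\in\mc L\text{ for some }v\in\mc V_-\}
 \quad\text{and}\quad
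 \{y:(y;Tw)\in\mc L^\perp\text{ for some }w\in\mc V_+\}.
\]
Both are invariant. For $x,v,y,w$ as in these definitions,
\[
 [x,x]\geq-[Tv,Tv]\geq0,\quad [y,y]\leq-[Tw,Tw]\leq0,\quad [x,y]=-[Tv,Tw]=0 .
\]
Thus $(\mc S_+,\mc S_-)$ is an invariant dual pair. It remains to show that it is large.

Put $Y=\pi(f)$ and define $B:\mc K\times\mc K'\to\mc K\times\mc V$ by $B(x;x')=(Yx;T^+x')$. From $TT^+=\pi'(f^*f)$ we get
\[
 [Bu,Bu']=[fu,fu'],\qquad u,u'\in\mc K\times\mc K' .
\]
Since $f$ leaves $\mc L$ and $\mc L^\perp$ invariant, the closures of $B\mc L$ and $B\mc L^\perp$ form a dual pair in $\mc K\times\mc V$. By (K2) it is contained in a maximal dual pair $(\mc M,\mc M^\perp)$. By (K5),
\begin{equation}\label{pull}
 B^+\mc M\subseteq\mc L,\qquad B^+\mc M^\perp\subseteq\mc L^\perp,\qquad\text{where } B^+(x;v)=(Y^+x;Tv).
\end{equation}

Let $Z:\mc K_+\times\mc V_+\to\mc K_-\times\mc V_-$ be the angular operator of $\mc M$, and let $Z_0:\mc K_+\to\mc K_-$ be its compression. The graph $\mc E$ of $Z_0$ is maximal non-negative in $\mc K$. For $e\in\mc K_+$, the vector of $\mc M$ with positive part $(e;0)$ has the form $(e+Z_0e;v)$ with $v\in\mc V_-$. So \eqref{pull} gives $Y^+\mc E\subseteq\mc S_+$. For $e\in\mc K_-$, the space $\mc M^\perp$ contains a vector $(Z_0^*e+e;w)$ with $w\in\mc V_+$. So \eqref{pull} also gives $Y^+\mc E^\perp\subseteq\mc S_-$, which by (K5) means $Y\mc S_-^\perp\subseteq\mc E$. Hence $Y^+Y\mc S_-^\perp\subseteq\mc S_+$.
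\end{proof}

\section{Invariant Subspaces in the Ultrapower}\label{secultra}

In this section $\pi$ is a representation of $G$ on $\mc K$ such that the spectrum of every $\pi(g)$ lies on the unit circle $\bb T$.

\begin{lemma}\label{approx}
For $g_1,\dots,g_m\in G$ and $\epsilon>0$ there is a maximal non-negative subspace $\mc L$ with $\dist(g_jx,\mc L)\leq\epsilon\|x\|$ for all $x\in\mc L$ and all $j$.
\end{lemma}

\begin{proof}
Put $r=1+2\epsilon^2$. For $n\in\bb Z^m$ write $g^n=g_1^{n_1}\cdots g_m^{n_m}$ and $|n|=\sum|n_j|$. By the spectral radius formula,
\[
 \langle x,y\rangle=\sum_{n\in\bb Z^m}r^{-|n|}(g^nx,g^ny)
\]
is a scalar product equivalent to $(.,.)$. Let $\Gamma$ be the bounded and boundedly invertible operator with $[x,y]=\langle\Gamma x,y\rangle$, and let $U=\pi(g_j)$.

In this paragraph, adjoints and operator norms refer to $\langle.,.\rangle$. Shifting the summation index shows that $U$ and $U^{-1}$ have norm at most $r^{1/2}$. From $U^*\Gamma U=\Gamma$ we get $\Gamma U\Gamma^{-1}=(U^{-1})^*$. Since $\sgn(\Gamma)$ is unitary, $|\Gamma|U|\Gamma|^{-1}$ also has norm at most $r^{1/2}$. The three lines theorem, applied to $\zeta\mapsto|\Gamma|^\zeta U|\Gamma|^{-\zeta}$, gives the same bound at $\zeta=\frac12$. With $|x|^2:=\langle|\Gamma|x,x\rangle$ this reads
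\[
 |Ux|^2\leq r|x|^2,\qquad x\in\mc K .
\]

Let $\mc L$ be the positive spectral subspace of $\Gamma$. Then $\mc L[\dot+]\mc L^\perp$ is a fundamental decomposition whose norm is $|.|$. For $x\in\mc L$ write $Ux=y+z$ with $y\in\mc L$ and $z\in\mc L^\perp$. We have $|y|^2-|z|^2=|x|^2$ and $|y|^2+|z|^2\leq r|x|^2$, so $|z|\leq\epsilon|x|$. For $w\in\mc L^\perp$ it follows that
\[
 |[Ux,w]|=|[z,w]|\leq\epsilon\,[x,x]^{1/2}\,(-[w,w])^{1/2}\leq\epsilon\|x\|\,\|w\| ,
\]
where $\|.\|$ is the original norm. Since $J\mc L^\perp$ is the $(.,.)$-orthogonal complement of $\mc L$, this is the required estimate.
\end{proof}

\begin{proposition}\label{ultra}
There is a representation $\pi'$ of $G$ on a Krein space $\mc K'$ such that $\mc K\times\mc K'$ has an invariant maximal non-negative subspace and
\[
 \|\pi'(f)\|\leq\|\pi(f)\|_e,\qquad f\in\bb C[G].
\]
\end{proposition}

\begin{proof}
Consider the pairs $i=(F,\epsilon)$ with $F\subseteq G$ finite and $\epsilon>0$, directed by increasing $F$ and decreasing $\epsilon$. Let $\omega$ be an ultrafilter on this set which contains all tails. The Hilbert space ultrapower $\mc K^\omega$ consists of the bounded families $(x_i)$ in $\mc K$ modulo those with $\lim_\omega\|x_i\|=0$. Componentwise action defines a unital $*$-homomorphism $B\mapsto B^\omega$ from $B(\mc K)$ to $B(\mc K^\omega)$. The symmetry $J^\omega$ makes $\mc K^\omega$ a Krein space, and $g\mapsto\pi(g)^\omega$ is a representation on it.

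The constant families form a copy of $\mc K$ which reduces every $B^\omega$. Its complement $\mc K'$ consists of the families that tend weakly to zero along $\omega$. Thus $\mc K^\omega=\mc K\times\mc K'$ as Krein spaces. Put $\pi'(g)=\pi(g)^\omega|_{\mc K'}$. Since $C^\omega$ vanishes on $\mc K'$ for compact $C$, the norm estimate holds.

For each $i$ choose $\mc L_i$ by Lemma \ref{approx}, with angular operator $Z_i$. The classes of bounded families with $x_i\in\mc L_i$ form the graph of the contraction $(e_i)\mapsto(Z_ie_i)$ from $\mc K_+^\omega$ to $\mc K_-^\omega$. This subspace is maximal non-negative. It is invariant because $\lim_\omega\dist(gx_i,\mc L_i)=0$ for every $g\in G$.
\end{proof}

\section{Essentially Stabilizable Operators}\label{secstab}

\begin{definition}
A bounded operator $U$ on a Krein space is \emph{essentially stabilizable} if it satisfies \eqref{hyp}. Any polynomial $q$ as in \eqref{hyp} is called \emph{stabilizing} for $U$.
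\end{definition}

\begin{remark}\label{twosided}
The property is unaffected by compact perturbations. If $U$ is unitary and $q(z)=\sum_{j=0}^ka_jz^j$ is stabilizing, put $\tilde q(z)=\sum_{j=0}^k\bar a_jz^{k-j}$. Taking adjoints in \eqref{hyp} shows that $\|\tilde q(U)U^{n}\|_e$ is bounded for $n\leq0$. Replacing $q$ by $q\tilde q$, we may therefore take the supremum in \eqref{hyp} over all $n\in\bb Z$.
\end{remark}

\begin{example}\label{corner}
Let $U=(U_{jk})$ be unitary, written as a block matrix on $\mc K_+[\dot+]\mc K_-$, and let $U_{12}$ be compact. The relations $U^*JU=J=UJU^*$ show that $U_{22}$ is invertible and that $U_{11}^*U_{12}=U_{21}^*U_{22}$. Hence $U_{21}$ is compact, and $U$ commutes with $J$ modulo compact operators. It follows that $U^*U-I$ is compact. So the unitary operators with a compact corner form a group on which $\|.\|_e\leq1$, and $q=1$ is stabilizing for each of them. On a Pontryagin space this group contains all unitary operators.
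\end{example}

We call a bounded operator \emph{essentially non-negative} if it is the sum of a compact operator and an operator $B_0$ with $[B_0x,x]\geq0$ for all $x$.

\begin{lemma}\label{positive}
If $B$ is essentially non-negative and commutes with a unitary operator $U$, then $\|BU\|_e\leq\|B\|_e$.
\end{lemma}

\begin{proof}
Let $h$ and $u$ be the images of $JB$ and $U$ in the Calkin algebra. Then $h\geq0$, and $u^*hu=h$ because $U^*JBU=U^*JUB=JB$. Hence $\|hu\|\leq\|h^{1/2}\|\,\|h^{1/2}u\|=\|h\|$.
\end{proof}

Let $A$ be a self-adjoint linear relation with $\rho(A)\neq\emptyset$. We use the rational functional calculus of \cite[Sections 2 and 3]{KP15}. As in that paper, spectra are subsets of $\bb C\cup\{\infty\}$, and $\infty\in\rho(A)$ means that $A$ is a bounded operator. For non-real $\mu\in\rho(A)$ the \emph{Cayley transform}
\[
 U=\phi(A),\qquad\phi(z)=\frac{z-\mu}{z-\bar\mu},
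\]
is unitary. We have $\sigma(U)=\phi(\sigma(A))$ and $(s\circ\phi)(A)=s(U)$ for every rational $s$ with poles in $\rho(U)$.

\begin{definition}
$A$ is \emph{essentially definitizable} if $q(A)$ is essentially non-negative for some rational function $q\neq0$ with poles in $\rho(A)$.
\end{definition}

\begin{lemma}\label{cayley}
The Cayley transform $U=\phi(A)$ is essentially stabilizable in each of the following cases.
\begin{enumerate}[(i)]
\item $A$ is essentially definitizable.
\item There is a definitizable self-adjoint relation $A_0$ with $\mu\in\rho(A_0)$ such that $(A-\mu)^{-1}-(A_0-\mu)^{-1}$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $q\circ\phi^{-1}=a/b$ with coprime polynomials $a,b$. Then $a\neq0$ and $a(U)U^n=b(U)q(A)U^n$. By Lemma \ref{positive}, $a$ is stabilizing.

(ii) Taking adjoints shows that the resolvent difference at $\bar\mu$ is compact. So $U-\phi(A_0)$ is compact, and (i) applies to $A_0$.
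\end{proof}

\begin{example}\label{energy}
Let $H$ be self-adjoint in $(\mc K,(.,.))$ and bounded from below, with essential spectrum in $[0,\infty)$. Then its negative part $H_-$ is compact, possibly of infinite rank. Assume that $A=JH$ has a non-real point $\mu\in\rho(A)$. With $R=(A-\mu)^{-1}$ and $q(z)=z(z-\mu)^{-1}(z-\bar\mu)^{-1}$ we have
\[
 [q(A)x,x]=(HRx,Rx)\geq-(H_-Rx,Rx).
\]
So $A$ is essentially definitizable. Provided the resolvent set is non-empty, this applies to $w(x)(-\Delta+V)$ on $L^2(\bb R^n)$, where $w:\bb R^n\to\{-1,1\}$ is any measurable function and $V$ is real, bounded and tends to zero at infinity.
\end{example}

\begin{lemma}\label{spec}
Let $U$ be unitary and essentially stabilizable.
\begin{enumerate}[(i)]
\item $\sigma(U)\setminus\bb T$ is at most countable.
\item A closed subspace which is invariant under $U$ and $U^{-1}$ is invariant under $s(U)$ for every rational $s$ with poles in $\rho(U)$.
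\item There is a closed neutral subspace $\mc N_U$, invariant under all bounded operators commuting with $U$, such that $U^{-1}|_{\mc N_U^\perp}$ has spectral radius at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $q$ be stabilizing, let $u$ be the image of $U$ in the Calkin algebra, and put $\Omega=\{z:|z|>1,\ q(z)\neq0\}$. For $z\in\Omega$ the series $\sum_{n\geq0}z^{-n-1}q(u)u^n$ converges, and its product with $z-u$ is $q(u)$. Since $z-u$ also divides $q(z)-q(u)$, it is invertible. Thus $U-z$ is Fredholm on the connected set $\Omega$ and invertible for large $z$. By the analytic Fredholm theorem, $\sigma(U)\cap\Omega$ is discrete in $\Omega$. As $\sigma(U)$ is symmetric with respect to $\bb T$, (i) follows.

(ii) Let $\mc L$ be such a subspace, $x\in\mc L$ and $y\in\mc L^\perp$. The function $[(U-z)^{-1}x,y]$ vanishes near $0$ and near $\infty$. By (i), the parts of $\rho(U)$ inside and outside of $\bb T$ are connected. So the function vanishes on both parts, and by continuity on all of $\rho(U)$.

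(iii) By (i), the circle $|z|=r$ lies in $\rho(U)$ for all but countably many $r>1$. For such $r$ let $E_r$ be the Riesz projection of $U$ for $\{|z|>r\}$. Then $E_r^+$ is the Riesz projection for $\{|z|<1/r\}$. Hence $E_r^+E_r=0$, and $\ran E_r$ is neutral. These ranges increase as $r$ decreases. Let $\mc N_U$ be the closure of their union. Then $\mc N_U^\perp\subseteq\ker E_r^+$, and on $\ker E_r^+$ the spectral radius of $U^{-1}$ is at most $r$. Now let $r$ tend to $1$.
\end{proof}

\section{Invariant Maximal Dual Pairs for Essentially Stabilizable Operators}\label{secmain}

From now on $G$ is a commutative group of unitary operators on $\mc K$, and $\pi$ is the identical representation. Let $(\mc L_+,\mc L_-)$ be a saturated pair with residual space $\mc R$. By Zorn's lemma we can choose a subspace $\mc N_0$ of $\mc R$ which is maximal among the closed, neutral and invariant ones. Put
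\[
 \mc R_1=\mc N_0^\perp/\mc N_0 ,
\]
and let $\pi_1$ be the representation on $\mc R_1$. By construction, $\mc R_1$ has no non-zero invariant neutral subspace. Applying \eqref{inherit} twice gives
\begin{equation}\label{inherit2}
 \|\pi_1(f)\|_e\leq\max\big(\|\pi(f)\|_e,\|f\|_1\big),\qquad f\in\bb C[G].
\end{equation}

\begin{proposition}\label{core}
Assume that $G$ is generated by essentially stabilizable operators, and let $f\in\bb C[G]$.
\begin{enumerate}[(i)]
\item $\sigma(\pi_1(g))\subseteq\bb T$ for all $g\in G$.
\item If $\pi_1(f)$ or $\pi_1(f^*f)$ is nilpotent, then $\pi_1(f)=0$.
\item If $\sup_{g\in G}\|\pi_1(gf)\|_e<\infty$, then $\pi_1(f)=0$.
\item If $\mc R_1$ has an invariant maximal non-negative subspace, in particular if $\mc R_1=\{0\}$, then $(\mc L_+,\mc L_-)$ is maximal.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $g$ is one of the generators, then $U=\pi_1(g)$ is essentially stabilizable by \eqref{inherit2}. The subspace $\mc N_U$ from Lemma \ref{spec} is neutral and invariant, hence zero. So $U^{-1}$ and its adjoint $U$ have spectral radius at most $1$. The spectral radius is submultiplicative on commuting operators, which gives the assertion for all of $G$.

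(ii) If $\pi_1(f^*f)=0$, then $\ran\pi_1(f)$ is neutral and invariant, so $\pi_1(f)=0$. Under either assumption in (ii) we have $\pi_1(f^*f)^{2^k}=0$ for some $k$. We apply the preceding observation successively to $(f^*f)^{2^{k-1}},\dots,f^*f,f$.

For (iii) and (iv) we first note the following.
\begin{itemize}
\item[$(*)$] If $(\mc S_+,\mc S_-)$ is an invariant dual pair in $\mc R_1$ with $f^*f\mc S_-^\perp\subseteq\mc S_+$, then $\pi_{\mc R}(f^*f)^2=0$.
\end{itemize}
Indeed, the inverse images $\tilde{\mc S}_\pm\subseteq\mc N_0^\perp$ form an invariant dual pair in $\mc R$. Since $\tilde{\mc S}_-$ contains $\mc N_0$, the space $\tilde{\mc S}_-^\perp$ lies in $\mc N_0^\perp$ and is the inverse image of $\mc S_-^\perp$. Hence $f^*f\tilde{\mc S}_-^\perp\subseteq\tilde{\mc S}_+$, and Lemma \ref{rigid}(ii) applies.

(iii) By (i), Proposition \ref{ultra} applies to $\pi_1$. The resulting representation $\pi'$ satisfies $\sup_g\|\pi'(gf)\|<\infty$. Proposition \ref{cancel} then provides a pair as in $(*)$. Thus $(f^*f)^2$ acts as zero on $\mc R$, and hence on $\mc R_1$. By (ii), $\pi_1(f)=0$.

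(iv) If $\mc S$ is such a subspace, we apply $(*)$ to $(\mc S,\mc S^\perp)$ and $f=1$. This gives $\mc R=\{0\}$, and Lemma \ref{rigid}(i) finishes the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $G$ be a commutative group of unitary operators on a Krein space $\mc K$. Assume that $G$ is generated by
\begin{enumerate}[(a)]
\item a subgroup $G_0$ with $\sup_{g\in G_0}\|g\|_e<\infty$,
\item finitely many essentially stabilizable operators $U_1,\dots,U_d$, and
\item an arbitrary set of operators $U$, for each of which there are $c\in\bb C$ and $k\in\bb N$ with $\sup_{g\in G}\|(U-c)^kg\|_e<\infty$.
\end{enumerate}
Any of the three parts may be absent. Then every $G$-invariant dual pair is contained in a $G$-invariant maximal dual pair. In particular, $G$ has an invariant maximal non-negative subspace.
\end{theorem}

\begin{proof}
We may assume that the given pair is saturated. All listed generators are essentially stabilizable, so Proposition \ref{core} applies. By its part (iv), it suffices to show $\mc R_1=\{0\}$. Suppose that $\mc R_1\neq\{0\}$.

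Let $U$ be a generator as in (c). By \eqref{inherit2} and Proposition \ref{core}(iii) we have $(\pi_1(U)-c)^k=0$. Parts (ii) and (i) of that proposition give $\pi_1(U)=cI$ with $|c|=1$.

By Remark \ref{twosided} and \eqref{inherit2} there are monic polynomials $q_j$ with
\[
 \sup_{n\in\bb Z}\|\pi_1(q_j(U_j)U_j^n)\|_e<\infty,\qquad j=1,\dots,d .
\]
Consider the elements
\[
 f=s_1(U_1)\cdots s_d(U_d)\in\bb C[G],
\]
where $s_j$ is a monic divisor of $q_j$. The choice $s_1=\dots=s_d=1$ gives $\pi_1(f)\neq0$. Among all choices with $\pi_1(f)\neq0$ we take one for which $\sum\deg s_j$ is largest. If $s_j\neq q_j$, let $c_j$ be a zero of $q_j/s_j$. By maximality, $\pi_1(U_j)\pi_1(f)=c_j\pi_1(f)$. So $c_j$ is an eigenvalue of $\pi_1(U_j)$, and $|c_j|=1$.

Every $g\in G$ has the form $g_0g_1U_1^{n_1}\cdots U_d^{n_d}$, where $g_0\in G_0$ and $g_1$ lies in the group generated by the operators in (c). Up to a scalar of modulus one, $\pi_1(gf)$ therefore equals
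\[
 \pi_1(g_0)\prod_{s_j=q_j}\pi_1\big(q_j(U_j)U_j^{n_j}\big)\prod_{s_j\neq q_j}\pi_1\big(s_j(U_j)\big).
\]
The essential norm of each factor is bounded independently of $g$; for the first one this follows from (a) and \eqref{inherit2}. Proposition \ref{core}(iii) now gives $\pi_1(f)=0$, a contradiction.
\end{proof}

By Example \ref{corner}, part (a) covers the existence theorems of Phillips \cite{Phi61}, Naimark \cite{Nai63} and Krein \cite{Kre64} for unitary operators. The next result extends Langer's theorem \cite{Lan71} to compact perturbations. It also applies to the operators of Example \ref{energy}.

\begin{theorem}\label{relation}
Let $A$ be a self-adjoint linear relation on a Krein space with $\rho(A)\neq\emptyset$. Assume that $A$ is essentially definitizable, or that $(A-\mu)^{-1}-(A_0-\mu)^{-1}$ is compact for a definitizable self-adjoint relation $A_0$ and some non-real $\mu\in\rho(A)\cap\rho(A_0)$.

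Then there is a maximal non-negative subspace $\mc L$ which is invariant under $(A-z)^{-1}$ for all $z\in\rho(A)$, and under $A$ if $A$ is bounded, such that
\[
 \sigma\big(A\cap(\mc L\times\mc L)\big)\subseteq\{z:\IM z\geq0\}\cup\{\infty\}.
\]
Moreover, every dual pair which is invariant under the resolvents of $A$ is contained in a maximal dual pair with the same property.
\end{theorem}

\begin{proof}
In the first case choose any non-real $\mu\in\rho(A)$. Replacing $\mu$ by $\bar\mu$ if necessary, we may assume $\IM\mu<0$. By Lemma \ref{cayley}, $U=\phi(A)$ is essentially stabilizable. By Lemma \ref{spec}(ii), a closed subspace is invariant under $U^{\pm1}$ if and only if it is invariant under all rational functions of $A$ with poles in $\rho(A)$. So the last assertion follows from Theorem \ref{main}.

Extend $(\mc N_U,\mc N_U)$ to an invariant maximal dual pair $(\mc L,\mc L^\perp)$. Then $\mc L\subseteq\mc N_U^\perp$, so $\sigma(U|_{\mc L})\subseteq\{|z|\geq1\}$ by Lemma \ref{spec}(iii). The M\"obius transformation of relations which takes $A$ to $U$ takes $A\cap(\mc L\times\mc L)$ to $U|_{\mc L}$. By \cite[Theorem 2.2]{KP15} their spectra correspond under $\phi$, and $|\phi(z)|\geq1$ means $\IM z\geq0$ or $z=\infty$.
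\end{proof}

\begin{corollary}\label{families}
Let $\mc A$ be a commuting family of bounded self-adjoint operators on a Krein space. In each of the following cases, every $\mc A$-invariant dual pair is contained in an $\mc A$-invariant maximal dual pair.
\begin{enumerate}[(i)]
\item $\mc A=\{A_1,\dots,A_d\}$, and the polynomials $p$ for which $p(A_1,\dots,A_d)$ is essentially non-negative generate an ideal of finite codimension in $\bb C[x_1,\dots,x_d]$.
\item $\mc A$ is of arbitrary cardinality, and each $A\in\mc A$ has an essentially non-negative power.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose a Cayley transform of each $A\in\mc A$, and let $G$ be the group they generate.

(i) The polynomials $p$ with $\sup_{g\in G}\|p(A_1,\dots,A_d)g\|_e<\infty$ form an ideal. By Lemma \ref{positive} it has finite codimension, so it contains a non-zero polynomial in $x_j$ alone for each $j$. As in the proof of Lemma \ref{cayley}, the generators of $G$ are essentially stabilizable.

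(ii) For $U=\phi(A)$ we have $U-\mu/\bar\mu=(1-\mu/\bar\mu)A(A-\bar\mu)^{-1}$. By Lemma \ref{positive}, every generator satisfies condition (c) of Theorem \ref{main}.

In both cases $\mc A$ and $G$ have the same closed invariant subspaces. One direction is Lemma \ref{spec}(ii). For the other, Lemma \ref{spec}(i) shows that $\rho(A)$ is connected, so a closed $A$-invariant subspace is invariant under all resolvents. Now Theorem \ref{main} applies.
\end{proof}

Applied to real and imaginary parts, case (i) covers the definitizable normal operators $N$ with zero-dimensional ideal studied in \cite{Kal16}, and all their normal compact perturbations. Each such operator has a maximal dual pair which is invariant under it and its adjoint.

The extension property lets us pass from unitary to expansive operators.

\begin{corollary}\label{expansive}
Let $W\in B(\mc K)$ be essentially stabilizable, and let $W^+W-I$ and $WW^+-I$ be compact and non-negative with respect to $[.,.]$. Then $W\mc L\subseteq\mc L$ for some maximal non-negative subspace $\mc L$.

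In particular, $A=A_0+K$ maps some maximal non-negative subspace into itself whenever $A_0$ is bounded, self-adjoint and definitizable and $K$ is compact with $\IM[Kx,x]\geq0$ for all $x$.
\end{corollary}

\begin{proof}
Every bounded $W$ has a Julia operator; see \cite{DR96}. This means that there are Krein spaces $\mc D_*,\mc D$ and a unitary operator
\[
 \begin{pmatrix}W&C\\B&E\end{pmatrix}:\mc K\times\mc D_*\to\mc K\times\mc D
\]
for which $B$ and $C^+$ have dense ranges. Since $B^+B=I-W^+W$ and $CC^+=I-WW^+$, the spaces $\mc D$ and $\mc D_*$ are negative definite, and $B$ and $C$ are compact. Hence $E^+E-I$ is compact. On $\ell^2(\mc D_*)\times\mc K\times\ell^2(\mc D)$ define the unitary operator
\[
 U(a;x;b)=\big((a_2,a_3,\dots);\,Wx+Ca_1;\,(Bx+Ea_1,b_1,b_2,\dots)\big).
\]
Modulo compact operators, $U$ is the direct sum of $W$ and an operator of essential norm at most $1$. So $U$ is essentially stabilizable.

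The negative subspace $\mc F=\ell^2(\mc D_*)\times\{0\}\times\{0\}$ satisfies $\mc F\subseteq U\mc F$. The closure $\mc L_-$ of $\bigcup_{n}U^n\mc F$ is therefore non-positive and invariant. By Theorem \ref{main} there is an invariant maximal non-negative subspace $\mc M\perp\mc L_-$. Its elements have the form $(0;x;b)$, with $[x,x]\geq-[b,b]\geq0$. So the projection $\mc L$ of $\mc M$ to $\mc K$ is non-negative, and it satisfies $P_+\mc L=\mc K_+$ and $W\mc L\subseteq\mc L$.

For the second assertion take $c>\max(\|A\|,\|A_0\|)$ and $W=(A+ic)(A-ic)^{-1}$. This is a compact perturbation of a Cayley transform of $A_0$. For $y=(A-ic)x$ we have
\[
 [Wy,Wy]-[y,y]=4c\IM[Ax,x]\geq0 .
\]
The same computation with $-A^+$ in place of $A$ applies to $W^+$. The subspace $\mc L$ obtained above is invariant under $(A-ic)^{-1}$. By analytic continuation it is invariant under $(A-z)^{-1}$ for all $|z|>\|A\|$, and hence under $A$.
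\end{proof}

Krein and Langer \cite{KL78} solved the equation $Z^2+BZ+C=0$ for self-adjoint $B$ and compact positive $C$. For $C\leq0$ the linearization is definitizable, and a solution comes from Langer's theorem. It now suffices that the positive part of $C$ be compact. The passage from the invariant subspace to the solution is that of \cite{Lan76}.

\begin{corollary}\label{pencil}
Let $B$ and $C$ be bounded self-adjoint operators on a Hilbert space $\mc H$. Assume that the positive part of $\lambda_0^2+\lambda_0B+C$ is compact for some $\lambda_0\in\bb R$. Then there exists $Z\in B(\mc H)$ with
\[
 Z^2+BZ+C=0,\qquad Z+Z^*+B\geq0,\qquad\sigma(Z)\subseteq\{z:\IM z\geq0\}.
\]
\end{corollary}

\begin{proof}
After a translation we may assume $\lambda_0=0$. On $\mc H\times\mc H$ put $[x,y]=(\Gamma x,y)$, where
\[
 \Gamma=\begin{pmatrix}B&I\\I&0\end{pmatrix},\qquad
 A=\begin{pmatrix}0&I\\-C&-B\end{pmatrix},\qquad
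 \Gamma A=\begin{pmatrix}-C&0\\0&I\end{pmatrix}.
\]
This is a Krein space on which $A$ is self-adjoint and essentially non-negative. Take $\mc L$ from Theorem \ref{relation}. For $x=(x_0;x_1)\in\mc L$, (K3) gives
\[
 \big(\|x_1\|^2-(Cx_0,x_0)\big)^2=[Ax,x]^2\leq[x,x]\,[Ax,Ax].
\]
Along a sequence in $\mc L$ with $x_0\to0$ and $\|x_1\|=1$, the left side would tend to $1$ and the right side to $0$. So $x\mapsto x_0$ is bounded below on $\mc L$, and its range is closed.

If $y\in\mc H$ is orthogonal to this range, then $(0;y)$ is neutral and belongs to $\mc L^\perp$. By maximality it belongs to $\mc L$, which forces $y=0$. Thus $\mc L=\{(x_0;Zx_0):x_0\in\mc H\}$ with $Z\in B(\mc H)$, and $Z$ is similar to $A|_{\mc L}$. The three assertions express, in this order, that $\mc L$ is invariant, that it is non-negative, and that $\sigma(A|_{\mc L})$ lies in the closed upper half-plane.
\end{proof}

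\begin{remark}
We have not been able to remove the finiteness assumption in part (b) of Theorem \ref{main}, but Proposition \ref{core} locates the difficulty. Let $G$ be generated by commuting Cayley transforms of any number of essentially definitizable relations. By Lemma \ref{positive}, \eqref{inherit2} and Proposition \ref{core}(i)--(iii), each generator satisfies on $\mc R_1$ a polynomial equation with simple roots on $\bb T$. There it is a linear combination of its self-adjoint Riesz projections. By Proposition \ref{core}(iv), the conclusion of Theorem \ref{main} holds for all such groups if and only if every commuting family of self-adjoint projections on a Krein space has an invariant maximal non-negative subspace. This question is not decided here.
\end{remark}

\end{document}
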